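\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Counting 1342-avoiding permutations with one cut]
{Exact enumeration of 1342-avoiding permutations\\
A short proof by a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of B\'ona's formulas for the number
$S_n(1342)$ of 1342-avoiding permutations of length $n$ and for its
generating function $H(x)$. We consider the avoiders whose $r$ largest
entries decrease, and cut each of them once, at a place determined by the
next largest entry. This gives the equation $(1-u)(1+uA)(1-xA)=1/H(x)$ for
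an auxiliary series $A(x,u)$, and one differentiation solves it. The proof
uses no trees, maps, rook placements or lattice paths, and no computer
algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Our main results}
Let $S_n(1342)$ be the number of permutations of length $n$ that avoid
1342. B\'ona \cite{bona} proved that
\begin{equation}\label{formula}
\begin{split}
S_n(1342)={}&(-1)^{n-1}\,\frac{7n^2-3n-2}{2}\\
&+3\sum_{i=2}^n(-1)^{n-i}\,2^{i+1}\frac{(2i-4)!}{i!\,(i-2)!}
\binom{n-i+2}{2},
\end{split}
\end{equation}
and that the series $H(x)=\sum_{n\ge0}S_n(1342)x^n$ is given
by\footnote{The arXiv version of \cite{bona} has $12x$ in place of $20x$ in
this denominator. That is a misprint, as the constant term shows.}
\begin{equation}\label{gf}
H(x)=\frac{32x}{1+20x-8x^2-(1-8x)^{3/2}}.
\end{equation}
The purpose of this paper is to prove both formulas directly from the
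definition of pattern avoidance.

Section~2 contains all the combinatorics. It consists of one bijection,
which splits a permutation into a prefix and a suffix. The pattern 1342
enters only through two lemmas of a few lines each. In Section~3 we solve
the resulting equation and obtain (\ref{gf}) and (\ref{formula}). We then
recover B\'ona's count of the indecomposable avoiders, and the limit
$\sqrt[n]{S_n(1342)}\to8$. The proofs of (\ref{formula}) and (\ref{gf}) rely
on no outside result other than the binomial series.

\subsection{Definitions and background}
A permutation \emph{avoids} 1342 if it has no subsequence $a\,b\,c\,d$ with
$a<d<b<c$. We count the empty permutation, so $S_0(1342)=1$. A string of
distinct integers is identified with the permutation whose entries are in
the same relative order. As in \cite{bona}, a nonempty permutation is
\emph{indecomposable} if it is not a concatenation $\alpha\beta$ of nonempty
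strings with all entries of $\alpha$ above all entries of $\beta$.

We know of three earlier derivations of (\ref{gf}). B\'ona \cite{bona}
builds a bijection from the indecomposable avoiders to $\beta(0,1)$-trees.
He then uses the correspondence of Cori, Jacquard and Schaeffer \cite{cjs}
between these trees and bicubic maps, and Tutte's enumeration \cite{tutte}
of the maps. Bloom and Elizalde \cite[Section 4.4]{be} gave a more direct
proof. They pass from permutations to 312-avoiding rook placements on
Ferrers boards, encode the placements by labeled Dyck paths, and count the
paths with a functional equation. The encoding rests on two theorems of
Bloom and Saracino \cite{bs}, proved by induction on the board, which say
that the labels determine the placement and describe the labelings that
occur. Finally, Albert, Bean, Claesson, Nadeau, Pantone and Ulfarsson
\cite{ce} found by computer search a combinatorial specification of the
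class with one catalytic variable. Theirs was the first enumeration that
does not pass through other objects. We have not compared that
specification rule by rule with our decomposition, and the two may overlap.

Compared with \cite{bona} and \cite{be}, the proof below needs no encoding,
and so no inverse algorithm and no description of an image. Compared with
\cite{ce}, it needs no general framework, and it has a single rule that is
checked by hand.

Three ideas are borrowed. Albert, Homberger, Pantone, Shar and Vatter
\cite{machines} observed that the 4213-avoiding permutations, which are the
complements of ours, are generated by a machine whose container always
avoids 213. Our marked entries were suggested by the first ascending run in
that container, although the machine does not appear in the proof. Fixing
the pattern of the extreme entries and branching on the position of the next
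one is in the spirit of Zeilberger's enumeration schemes \cite{zeil}. The
equation is solved by the quadratic method of Tutte and Brown \cite{brown},
in the form given to it by Bousquet-M\'elou and Jehanne \cite{bmj}.

\section{The correspondence between permutations and pairs}

\begin{definition}
Let $r\ge0$. An \emph{$r$-marked permutation} is a permutation of length at
least $r$ whose $r$ largest entries appear in decreasing order. These $r$
entries are called \emph{marked}, and the others are called \emph{plain}.
The \emph{weight} of the permutation is $x^k$, where $k$ is the number of
plain entries.
\end{definition}

\begin{definition}
A \emph{cut} of an $r$-marked permutation $p$ is a factorization
$p=\alpha\beta$ in which every plain entry of $\alpha$ is larger than every
plain entry of $\beta$. Either part may be empty. For $r\ge1$, we call $p$
\emph{tight} if the only cut with all marked entries in $\alpha$ is the one
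with $\beta$ empty.
\end{definition}

Let $\cG_r$ be the set of 1342-avoiding $r$-marked permutations, and let
$\cA_r$ be the set of tight members of $\cG_r$. Write $G_r(x)$ and $A_r(x)$
for the total weights of these sets. In particular $G_0=H$.

The first lemma will let us glue two avoiders together, and the second will
let us take an avoider apart.

\begin{lemma}\label{glue}
Let $p=\alpha\beta$ be a cut of an $r$-marked permutation. If $\alpha$ and
$\beta$ avoid $1342$, then so does $p$.
\end{lemma}

\begin{proof}
Suppose that $a\,b\,c\,d$ is a 1342-pattern in $p$. Since $b\,c$ is
increasing, $b$ is plain, and hence so are the smaller entries $a$ and $d$.
As $a<d$, we cannot have $a$ in $\alpha$ and $d$ in $\beta$. So the whole
pattern lies in one of the two parts, a contradiction.
\end{proof}

\begin{lemma}\label{cut}
Suppose that $p\in\cG_r$ has a plain entry, and let $m$ be the largest one.
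Then $p$ has a cut $\alpha\beta$ such that $\alpha$ contains $m$ but contains
no marked entry to the right of $m$.
\end{lemma}

\begin{proof}
If no marked entry follows $m$, take $\alpha=p$. Otherwise let $c$ be the
first marked entry after $m$, and let $d$ be the largest plain entry after
$c$, with $d=0$ if there is none. Let $b$ be the rightmost plain entry larger
than $d$. Since $m>d$, this entry is $m$ or lies between $m$ and $c$. Let
$\alpha$ be the prefix ending at $b$. The plain entries of $\beta$ are at
most $d$, by the choice of $b$. The entries of $\alpha$ all exceed $d$,
because an entry $a<d$ of $\alpha$ would give the 1342-pattern
$a\,b\,c\,d$. So $\alpha\beta$ is a cut.
\end{proof}

For $0\le j\le r$, let $\cG_{r,j}$ be the set of members of $\cG_r$ that have
a plain entry, and whose largest plain entry is preceded by exactly $j$
marked entries.

\begin{proposition}\label{bijection}
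The total weight of $\cG_{r,j}$ is $xA_{j+1}G_{r-j}$.
\end{proposition}

\begin{proof}
Let $p\in\cG_{r,j}$ have largest plain entry $m$. Among the cuts
$p=\alpha\beta$ with $m$ in $\alpha$, choose the one with $\alpha$ shortest.
By Lemma~\ref{cut}, the marked entries of $\alpha$ are just the $j$ that
precede $m$. Now mark $m$ as well. Then $\alpha\in\cG_{j+1}$ and
$\beta\in\cG_{r-j}$, and the weight of $p$ is $x$ times the product of their
weights. For a factorization $\alpha=\alpha'\alpha''$ with $m$ in $\alpha'$,
observe that
\begin{equation}\label{same}
\alpha'\cdot\alpha''\text{ is a cut of }\alpha
\quad\Longleftrightarrow\quad
\alpha'\cdot(\alpha''\beta)\text{ is a cut of }p.
\end{equation}
Since $m$ is the last marked entry of $\alpha$, the minimality of $\alpha$
says exactly that $\alpha$ is tight.

Conversely, take any $\alpha\in\cA_{j+1}$ and $\beta\in\cG_{r-j}$, and unmark
the last marked entry $m$ of $\alpha$. There is exactly one way to assign
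values to the concatenation $\alpha\beta$, keeping the relative order within
each part, so that it becomes a cut of an $r$-marked permutation $p$. From
the top down, we must have the marked entries of $\alpha$, the marked
entries of $\beta$, the plain entries of $\alpha$, and the plain entries of
$\beta$. By Lemma~\ref{glue}, $p$ avoids 1342. Its largest plain entry is
$m$, so $p\in\cG_{r,j}$. By (\ref{same}) and the tightness of $\alpha$, no
cut of $p$ has a shorter first part containing $m$. Thus
$p\mapsto(\alpha,\beta)$ is a bijection from $\cG_{r,j}$ onto
$\cA_{j+1}\times\cG_{r-j}$.
\end{proof}

\begin{example}
We print marked entries in bold. The permutation
$p=\mathbf{8}\,3\,5\,4\,\mathbf{7}\,\mathbf{6}\,1\,2$ belongs to
$\cG_{3,1}$, with $m=5$. It is cut after the entry 4, and corresponds to
$\alpha=\mathbf{4}\,1\,\mathbf{3}\,2\in\cA_2$ and
$\beta=\mathbf{4}\,\mathbf{3}\,1\,2\in\cG_2$.
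\end{example}

\begin{theorem}\label{equation}
The power series $A=A(x,u)=\sum_{r\ge0}A_{r+1}(x)u^r$ satisfies
\begin{equation}\label{key}
(1-u)(1+uA)(1-xA)=\frac1{H(x)}.
\end{equation}
\end{theorem}

\begin{proof}
The set $\cG_r$ is the disjoint union of the sets $\cG_{r,j}$ and the single
permutation $r\cdots21$, which has no plain entry. Also, marking the largest
plain entry is a bijection from $\cG_{r,r}$ to $\cG_{r+1}$ that divides
weights by $x$. So Proposition~\ref{bijection} gives, for all $r\ge0$,
\[
G_r=1+x\sum_{j=0}^rA_{j+1}G_{r-j}
\qquad\text{and}\qquad
G_{r+1}=A_{r+1}H.
\]
In terms of $G=\sum_{r\ge0}G_ru^r$, these identities read
$(1-xA)G=1/(1-u)$ and $G=(1+uA)H$. Substitute the second into the first.
\end{proof}

\section{Enumerative results}

The right side of (\ref{key}) does not depend on $u$. This is enough to
determine it.

\begin{theorem}\label{main}
The generating function $H(x)$ is given by \textup{(\ref{gf})}.
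\end{theorem}

\begin{proof}
Take the logarithmic derivative of (\ref{key}) with respect to $u$:
\begin{equation}\label{derivative}
\frac{A}{1+uA}-\frac1{1-u}
+\frac{\partial A}{\partial u}
\left(\frac{u}{1+uA}-\frac{x}{1-xA}\right)=0.
\end{equation}
There is a power series $U=U(x)$ with $U(0)=0$ and
\[
U=x\bigl(1+2U\,A(x,U)\bigr),
\]
since this equation expresses each coefficient of $U$ in terms of earlier
ones. Put $a=A(x,U)$. Then $U(1-xa)=x(1+Ua)$, so the expression in
parentheses in (\ref{derivative}) vanishes at $u=U$. What remains is
$a(1-U)=1+Ua$, that is, $a=1/(1-2U)$. The equation for $U$ now becomes
$U=x/(1-2U)=xa$. Setting $u=U$ in (\ref{key}), we obtain
\[
H=\frac{1-2U}{(1-U)^3},\qquad\text{where}\quad U-2U^2=x.
\]

It remains to change notation. With $s=\sqrt{1-8x}$ we have $U=(1-s)/4$, and
therefore
\begin{equation}\label{sform}
H=\frac{32(1+s)}{(3+s)^3}.
\end{equation}
Multiply the numerator and denominator by $1-s$. Since $1-s^2=8x$ and
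\begin{equation}\label{identity}
(1\mp s)(3\pm s)^3=27-18s^2-s^4\mp8s^3=8\,(1+20x-8x^2\mp s^3),
\end{equation}
the result is (\ref{gf}).
\end{proof}

\begin{theorem}
Formula \textup{(\ref{formula})} holds for every $n\ge0$.
\end{theorem}

\begin{proof}
This time multiply the numerator and denominator of (\ref{sform}) by
$(3-s)^3$. By (\ref{identity}) and $9-s^2=8(1+x)$, we get
\[
H=\frac{1+20x-8x^2+s^3}{2(1+x)^3}.
\]
The binomial series gives
\begin{equation}\label{binomial}
s^3=1-12x+3\sum_{i\ge2}2^{i+2}\frac{(2i-4)!}{i!\,(i-2)!}\,x^i,
\end{equation}
so that
\[
H=\frac1{(1+x)^3}
\left(1+4x-4x^2+3\sum_{i\ge2}2^{i+1}\frac{(2i-4)!}{i!\,(i-2)!}\,x^i\right).
\]
Now use $(1+x)^{-3}=\sum_{k\ge0}(-1)^k\binom{k+2}{2}x^k$. The sum over $i$
contributes the second term of (\ref{formula}) to the coefficient of $x^n$.
The polynomial $1+4x-4x^2$ contributes
\[
(-1)^n\left(\binom{n+2}2-4\binom{n+1}2-4\binom n2\right)
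=(-1)^{n-1}\,\frac{7n^2-3n-2}{2}. \qedhere
\]
\end{proof}

This completes the proof of the main results. We close with some of their
consequences, all of which appear in \cite{bona}.

\begin{corollary}\label{indec}
Let $I_n$ be the number of indecomposable $1342$-avoiding permutations of
length $n$. Then $I_1=1$, and for $k\ge1$,
\[
I_{k+1}=t_k:=3\cdot2^{k-1}\frac{(2k)!}{k!\,(k+2)!}.
\]
\end{corollary}

\begin{proof}
A 1-marked permutation is tight exactly when it is indecomposable, so
$\sum_{n\ge1}I_nx^n=xA_1$. Setting $u=0$ in (\ref{key}) and using
(\ref{gf}), we find
\[
xA_1=1-\frac1H=\frac{8x^2+12x-1+s^3}{32x}.
\]
The coefficients can be read off from (\ref{binomial}).
\end{proof}

The number $t_k$ counts the rooted bicubic maps with $2k$ vertices
\cite{tutte}, and the $\beta(0,1)$-trees with $k+1$ nodes \cite{cjs}. Hence
$I_n$ equals the number of $\beta(0,1)$-trees with $n$ nodes. B\'ona proves
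this equality by an explicit bijection, which our argument does not need and
does not supply. (The arXiv version of \cite{bona} writes $t_n$ for this
number; the index should be $n-1$.)

\begin{corollary}
We have $S_n(1342)<8^n$ for all $n\ge1$, and $\sqrt[n]{S_n(1342)}\to8$.
\end{corollary}

\begin{proof}
By (\ref{sform}), $H$ is analytic for $|x|<1/8$ and tends to $32/27$ as $x$
increases to $1/8$. Its coefficients are nonnegative, so
$\sum_{n\ge1}S_n(1342)\,8^{-n}=5/27<1$. This gives the upper bound. On the
other hand $S_n(1342)\ge I_n$, and $I_{n+1}/I_n=4(2n-1)/(n+2)$ for $n\ge2$,
which tends to 8.
\end{proof}

Since $\sqrt[n]{S_n(1234)}\to9$ \cite{regev}, it follows that
$S_n(1342)/S_n(1234)\to0$. Since $H$ is algebraic, and algebraic series have
$P$-recursive coefficients \cite{stanley}, the sequence $S_n(1342)$ is
$P$-recursive.

\begin{remark}
The link with planar maps is already visible in (\ref{key}). Write
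$M(x,v)=(1-u)A(x,u)$ with $v=1/(1-u)$, so that $1/H=1-xM(x,1)$. Then
(\ref{key}) expands to
\[
M(x,v)=1+xv\,M(x,v)^2+xv\,\frac{M(x,v)-M(x,1)}{v-1}.
\]
This is the classical root-edge equation for rooted bipartite planar maps,
with $x$ recording the number of edges and $v$ half the degree of the root
face.
\end{remark}

\end{document}
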